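# Pseudo-telepathy games with the lowest classical bounds, from two qubits to many

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players who share entanglement can win certain non-local games with certainty while classical players cannot. We ask how low the classical winning probability can be when each player holds $n$ qubits. For $n=2$ we give a Doily game with classical value $7/8$. This improves the previous record $31/35$ and is optimal for Pauli measurements. For large $n$ we show that the lowest possible value lies between $n^2/2^n$ and $1.39\,n^2/2^n$. The upper bound comes from a new game whose questions are orthonormal bases. Its finite versions keep the same classical bound and are won with probability arbitrarily close to 1. The lower bound holds for all states and measurements, and it shows that the Bell violation of the Khot–Vishnoi game has the optimal order among games.

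## 1. Introduction

The Mermin–Peres square [1] arranges nine two-qubit observables in six contexts whose sign constraints no assignment of values can satisfy. It gives a *pseudo-telepathy* game [2]: players with two EPR pairs always win, while classical players win with probability at most $8/9$. We write $\omega(G)$ for the best classical winning probability of a game $G$. A lower $\omega$ leaves more room for noise in a demonstration.

Kelleher, Roomy and Holweck [3] introduced the Doily game for this purpose, and suggested that configurations on more qubits would widen the gap further. They gave the value $13/15$. Lau [4] showed that this assumes identical strategies for the two players, and that the true value is $8/9$. By sometimes asking both players the same question, he reached $31/35$, the best two-qubit value we know of. Games on larger Pauli configurations are studied in [5, 6].

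With $n$ qubits per player, the Hidden Matching game is won with certainty and has $\omega=\frac12+o(1)$ [7]. Parallel repetition [8] of the square gives $\omega\le 2^{-cn}$, but independent play shows that $c<0.085$. In dimension $d=2^n$, the Khot–Vishnoi game has a quantum-to-classical ratio of order $d/\ln^2d$ [7]. The quantum strategy achieving it is only guaranteed to win with probability of order $1/\ln^2 d$.

In the other direction, the ratio is always $O(d)$ [9], and [7] asks whether the logarithmic factor can be removed. For the maximally entangled state, Palazuelos [10] proved the bound $O(d/\sqrt{\ln d})$, and $O(d/\ln d)$ for von Neumann measurements.

In this paper we lower the two-qubit value to $7/8$, and we determine the optimum for many qubits up to a factor $1.39$. The optimal ratio for games turns out to be $\Theta(d/\ln^2d)$, and it is reached by players who never lose. All results are theoretical.

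Section 2 describes the games, states the theorems and settles the two-qubit case. Section 3 proves the two many-qubit bounds. Section 4 compares the results with earlier ones, and Section 5 concludes.

## 2. Quantum Games

Alice and Bob play against a referee, Charlie, and cannot communicate. Shared randomness does not change $\omega$. Strategies on continuous question sets are assumed measurable.

### 2.1 A Doily game with value 7/8

The 15 points of the doily are the non-trivial two-qubit Pauli observables. Its 15 lines are the commuting triples, each with product $\pm I$. Every point is on three lines, and the three negative lines are pairwise disjoint. An answer to a line is a triplet of signs whose product is the sign of that line.

We use Lau's mixture of two tests [4], with a different weight.

- With probability $15/16$, Charlie sends one of the 90 ordered pairs of distinct intersecting lines, chosen uniformly. The answers must agree at the common point.
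- With probability $1/16$, he sends the same uniformly chosen line to both players. The triplets must be equal.

With two EPR pairs, Alice measures her observables and Bob measures the transposes of his. They always win.

**Theorem 1.** *This game has $\omega=7/8$. Moreover, $\omega\ge7/8$ for every game that can be won with certainty on two EPR pairs by measuring one line each and processing the outcomes classically.*

The proof uses Sylvester's model of the doily. Lines are the edges of the complete graph $K_6$, and points are its perfect matchings. Two lines meet exactly when the corresponding edges are disjoint. The ten Mermin squares are the ten pairs of disjoint triangles.

**Lemma 2.** *The lines violated by an assignment of signs to the points either include three pairwise disjoint lines or are the five sides of a pentagon.*

*Proof.* Let $\Gamma\subset K_6$ be the graph of violated lines. Each pair of disjoint triangles contains an odd number of its edges.

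Add these parities over the four pairs in which two given vertices $u,v$ share a triangle. This gives $\deg u+\deg v\equiv0 \pmod 2$, so all degrees have the same parity $\delta$. The number of edges of $\Gamma$ between two disjoint triangles then also has parity $\delta$. Hence $|\Gamma|\equiv1+\delta$.

A triangle or a vertex of degree at least 3 in $\Gamma$ gives three pairwise disjoint lines. Suppose there is neither. If $\delta=1$, then $\Gamma$ is a perfect matching, which contradicts $|\Gamma|$ being even. So $\Gamma$ is a union of disjoint cycles with an odd number of edges and no triangle, that is, a 5-cycle. The corresponding lines form a pentagon with five distinct corners. ∎

*Proof of Theorem 1.* Fix deterministic answers $a_\ell,b_\ell$. Let $c(p)$ count the ordered pairs of distinct lines through $p$ on which the players lose. Put $C=\sum_pc(p)$, and let $N$ count the lines with $a_\ell\ne b_\ell$. The losing probability is
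$$\frac{C}{96}+\frac{N}{240}.$$

The six comparisons at $p$ join the six values $a_\ell(p),b_\ell(p)$ in a hexagon. So $c(p)$ is even, and it vanishes only if all six values agree.

Call $\ell$ *split* at $p$ if $a_\ell(p)\neq b_\ell(p)$. Let $v(p)$ be the majority value among the lines not split at $p$, with ties broken arbitrarily. Consider a line $\ell$ violated by $v$.

- If $a_\ell\ne b_\ell$, then $\ell$ is split at two points, each with $c\ge2$.
- If $a_\ell=b_\ell$, this triplet differs from $v$ at some point $p$. Another unsplit line $\ell'$ then has the opposite value at $p$. Both comparisons between $\ell$ and $\ell'$ fail, and each player's value on the third line fails one comparison. So $c(p)=4$.

In both cases $\sum_{p\in\ell}c(p)\ge4$. Three disjoint violated lines therefore give $C\ge12$.

A pentagon gives $2C\ge20$. If $C=10$, then $c$ vanishes off the corners and adjacent corners sum to 4. As the cycle is odd, every corner has $c=2$. The second case above is then excluded on all five sides, so $N\ge5$.

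Since $C$ is even, the losing probability is at least
$$\min\left(\frac{12}{96},\ \frac{10}{96}+\frac5{240}\right)=\frac18 .$$

Two strategies attain this.

1. Both players answer $+1$ everywhere, except at one agreed point of each negative line. Then $(C,N)=(12,0)$.
2. In Lau's strategy, they start from $-1$ on $ZZ,ZY$ and $+1$ elsewhere. This violates the pentagon with corners $ZZ,ZI,ZY,YZ,XY$. Going around it, Alice flips the first corner of each side and Bob the second. Then $(C,N)=(10,5)$.

For the last claim, view an answer as a joint eigenvector of its line. Mix the two strategies with weights $5/8$ and $3/8$, and conjugate by a shared random Clifford unitary. The Clifford group is transitive on lines and on ordered pairs of intersecting lines.

For equal lines, the two eigenvectors are then orthogonal with probability $\frac38\cdot\frac13=\frac18$. For intersecting lines the probability is $\frac58\cdot\frac2{15}+\frac38\cdot\frac19=\frac18$. For disjoint lines they are never orthogonal. Every non-orthogonal pair occurs in the perfect quantum strategy, so it leads to a win. ∎

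### 2.2 A game on larger configurations

In the line-line scenario, the players measure two bases that refine a common splitting of $\mathbb C^4$ into two planes. Neither player knows which splitting Charlie chose. We keep this feature and allow all bases of $\mathbb C^d$.

For $k$ dividing $d$, the *hidden splitting game* $G_{d,k}$ is as follows.

- Charlie draws a Haar-random orthogonal splitting $\mathbb C^d=V_1\oplus\dots\oplus V_{d/k}$ into subspaces of dimension $k$.
- For each player independently, he draws a Haar-random orthonormal basis of every $V_i$. He sends the resulting $d$ rays as an unordered set.
- Each player returns one ray. They win if the two rays lie in the same $V_i$.

On the maximally entangled state, Alice measures her basis and Bob the complex conjugate of his. A pair $a,b$ occurs with probability $|\langle a|b\rangle|^2/d$, so they always win.

**Theorem 3.** *Let $d=2^n$, $L=\ln d$, and let $k$ be the power of two for which $x=L^2/k$ lies in $(\ln2,2\ln2]$. Then*
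$$\omega(G_{d,k})\le\big(e^x+o(1)\big)\frac kd\le\big(2\ln2+o(1)\big)\frac{n^2}{2^n}.$$

**Theorem 4.** *The following holds for all sufficiently large $d$. If a two-player game is won with probability $\sigma$ using a state on $\mathbb C^d\otimes\mathbb C^d$ and arbitrary POVMs, then*
$$\omega\ \ge\ 2.09\,\frac{\ln^2d}{d}\,\sigma .$$
*For $d=2^n$ this gives $\omega\ge \sigma n^2/2^n$.*

**Remark 5 (finite question sets).** Fix $d$ and $\varepsilon>0$. Let Charlie round each basis to a finite net, and accept when the returned rays have overlap greater than $\theta$. Take $\theta$ small and the net much finer than $\theta$.

This rule agrees with the original one unless one of Alice's rays and one of Bob's, in the same $V_i$, have overlap at most $2\theta$. The probability of that event tends to zero with $\theta$. We obtain a finite game with classical value at most $\omega(G_{d,k})+\varepsilon$. By continuity, it is won with probability at least $1-\varepsilon$ using $n$ EPR pairs.

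## 3. Bounding the Classical Strategies

Sections 3.1–3.3 prove Theorem 3. As in the Khot–Vishnoi game [7], a strategy selects a set of measure $1/d$, to which we would like to apply moment estimates. The difficulty is that the players' inputs are correlated through all the subspaces $V_i$ at once. We remove it by merging almost all of them into one.

Below, $c$ and $C$ are positive absolute constants that may change from line to line. Norms of functions are $L^2$ norms for probability measures unless indicated.

### 3.1 Functions of subspaces

Let $\mathrm{Gr}(a,s)$ be the set of $a$-dimensional subspaces $V\subset\mathbb C^s$, and let $P_V$ be the projection on $V$. We use the following standard decomposition [11]. For $a\le s/2$,
$$L^2(\mathrm{Gr}(a,s))=\bigoplus_\nu H_\nu ,$$
where $\nu$ runs over partitions with at most $a$ parts. The $H_\nu$ are inequivalent irreducible representations of $U(s)$, with highest weights $(\nu_1,\nu_2,\dots,-\nu_2,-\nu_1)$. The elements of $H_\nu$ are polynomials of degree at most $|\nu|$ in $P_V$.

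Suppose $\nu$ has $N$ parts, and fix orthonormal vectors $e_1,\dots,e_N,e'_1,\dots,e'_N$. A highest weight vector of $H_\nu$ is $\Delta_\nu(Z(V))$, where
$$Z(V)_{ij}=\langle e_i|P_V|e'_j\rangle,\qquad \Delta_\nu(Z)=\prod_{j=1}^N(\det Z_{[j]})^{\nu_j-\nu_{j+1}},$$
and $Z_{[j]}$ is the leading $j\times j$ corner. By Schur's lemma, the eigenvalue on $H_\nu$ of a $U(s)$-equivariant operator can be read off this function. Note that $Z(V^\perp)=-Z(V)$.

Put $(m)_\nu=\prod_{(i,j)\in\nu}(m+j-i)$. If $W$ is a uniform $i$-dimensional subspace of a fixed $V$ of dimension $m\ge N$, then
$$\mathbb E\,\Delta_\nu(Z(W))=\frac{(i)_\nu}{(m)_\nu}\,\Delta_\nu(Z(V)).\tag{1}$$
Indeed, $\Delta_\nu(Z(W))$ is a matrix coefficient of the Schur functor $S_\nu(P_W)$. Schur's lemma makes $\mathbb E\,S_\nu(P_W)$ a multiple of $S_\nu(P_V)$. Taking traces and using the hook-content formula gives the multiple.

**Lemma 6.**

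*(a) Let $W\subset V\subset\mathbb C^s$ be uniformly random, of dimensions $i\le k\le s/2$. On $H_\nu$, the maps $\varphi\mapsto\mathbb E[\varphi(V)\mid W]$ and $\psi\mapsto\mathbb E[\psi(W)\mid V]$ have squared norm at most $(i)_\nu/(k)_\nu$.*

*(b) Let $V\perp V'$ be a uniformly random pair in $\mathrm{Gr}(a,s)$. For real $\varphi$,*
$$\mathbb E\,\varphi(V)\varphi(V')\le(\mathbb E\varphi)^2+\Big(\frac{a+1}{s-a}\Big)^2\|\varphi\|^2 .$$

*Proof.* (a) The two maps are adjoint. Apply (1) to $W\subset V$ and to $V^\perp\subset W^\perp$. Their composition has eigenvalue $\frac{(i)_\nu}{(k)_\nu}\cdot\frac{(s-k)_\nu}{(s-i)_\nu}$, and the second factor is at most 1.

(b) Apply (1) to $V'\subset V^\perp$. The eigenvalues are $(-1)^{|\nu|}(a)_\nu/(s-a)_\nu$. A non-trivial positive eigenvalue has $|\nu|\ge2$. All its factors are at most 1, and the first two are at most $(a+1)/(s-a)$. ∎

### 3.2 The Merging Method

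Let $\mathcal H\subset L^2(U(d))$ consist of the functions that do not depend on the phases of the columns. For a set $S$ of column indices, define
$$R_Sf(U)=\int_{U(S)}f(Uh)\,dh .$$
This is an orthogonal projection on $\mathcal H$. It forgets the columns in $S$ and keeps only their span. Projections for disjoint sets commute. All operator inequalities below are on $\mathcal H$.

The next lemma says that knowing how $S$ is split in two is worth less than knowing a few of its columns exactly.

**Lemma 7.** *Let $s=|S|$ be large, $s/4\le a\le s/2$ and $t=s-\lceil2s^{7/8}\rceil$. For uniform subsets $A,S'\subset S$ of sizes $a$ and $t$,*
$$\mathbb E_A\,R_AR_{S\setminus A}\ \le\ \mathbb E_{S'}R_{S'}+e^{-cs^{3/4}}.$$

*Proof.* It suffices to check this on the zero-weight vectors of each irreducible representation of $U(S)$. By Frobenius reciprocity, the left side vanishes unless the representation is some $H_\nu$ with $N\le a$ parts. In that case $R_AR_{S\setminus A}$ projects on a single unit vector $w_A$. The trivial representation is immediate, so let $r=|\nu|\ge1$. Put $\eta=s^{-1/8}$.

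*Step 1: a formula for the overlaps.* By the row-sum bound for the Gram matrix, the left side has norm at most $\mathbb E_{A'}|\langle w_A,w_{A'}\rangle|$, where $A'$ is an independent copy of $A$.

Let $i=|A\cap A'|$. Up to a phase, $\langle w_A,w_{A'}\rangle$ is a value of the spherical function of $H_\nu$. It is therefore the eigenvalue on $H_\nu$ of the random step $V\mapsto W_1\oplus W_2$. Here $W_1\subset V$ and $W_2\subset V^\perp$ are independent and uniform, of dimensions $i$ and $a-i$.

Put $v_j^\pm=(e_j\pm e'_j)/\sqrt2$. Start from a subspace $V$ that contains all $v_j^+$ and is orthogonal to all $v_j^-$. Then $Z(V)=I/2$ and $Z(W_1\oplus W_2)=Y/2$, where
$$Y=\beta_1-\beta_2,\qquad(\beta_1)_{jl}=\langle v_j^+|P_{W_1}|v_l^+\rangle,\qquad(\beta_2)_{jl}=\langle v_j^-|P_{W_2}|v_l^-\rangle .$$
Hence
$$|\langle w_A,w_{A'}\rangle|=|\mathbb E\,\Delta_\nu(Y)|.$$
The matrices $\beta_1,\beta_2$ are independent and lie between $0$ and $I$, so $\|Y\|_{\rm op}\le1$. Their means are $\alpha_1I$ and $\alpha_2I$, with $\alpha_1=i/a$ and $\alpha_2=(a-i)/(s-a)$.

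*Step 2: the overlaps are small.* By Hoeffding's inequality for the hypergeometric variable $i$, both $\alpha_j$ are within $\eta/8$ of $a/s$, except with probability $e^{-c\eta^2s}$. Fix such an $i$.

For a unit vector $\xi$, concentration on the sphere [12] gives $|\langle\xi|\beta_j|\xi\rangle-\alpha_j|\le\eta/8$, except with probability $e^{-c\eta^2s}$. When both estimates hold, $|\langle\xi|Y|\xi\rangle|\le\eta/2$. Take a union bound over a $\frac14$-net of at most $81^N$ vectors. It gives a constant $c_1>0$ such that, if $N\le c_1\eta^2s$, then $\|Y\|_{\rm op}\le\eta$ except with probability $e^{-c\eta^2s}$. On that event $|\Delta_\nu(Y)|\le\eta^r$.

Suppose instead that $N>c_1\eta^2s$. All minors of $Y$ have modulus at most 1, so
$$|\Delta_\nu(Y)|\le|\det Y|\le\big(\|Y\|_F^2/N\big)^{N/2}.$$
Since $\beta_j^2\le\beta_j$, we have $\mathbb E\|Y\|_F^2\le N(\alpha_1+\alpha_2-2\alpha_1\alpha_2)\le0.55N$. The Frobenius norm $\|Y\|_F$ is an $O(1)$-Lipschitz function of the two Haar unitaries defining $W_1,W_2$. By concentration on unitary groups [12], it is at most $0.8\sqrt N$ except with probability $e^{-cs}$. On that event $|\Delta_\nu(Y)|\le0.8^N$.

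In both cases, the left side of the lemma has norm at most $\eta^r+e^{-cs^{3/4}}$.

*Step 3: the right side.* If $r>\eta s$, the term $\eta^r$ is absorbed in the error. Otherwise, embed $H_\nu$ in $(\mathbb C^S)^{\otimes r}\otimes(\overline{\mathbb C^S})^{\otimes r}$.

A standard basis tensor of weight zero involves at most $r$ distinct indices. Since $|S\setminus S'|\ge2\eta s$, these all avoid $S'$ with probability at least $\eta^r$. Also, $R_{S'}$ dominates the projection on the span of the basis tensors whose indices avoid $S'$. Thus $\mathbb E\,R_{S'}\ge\eta^r$ on zero-weight vectors. ∎

For $|S|=mk$, let $T_S$ be the average of $\prod_{B\in\pi}R_B$ over all partitions $\pi$ of $S$ into sets of size $k$.

**Lemma 8.** *For large $k$ and every $m$, there is an integer $t(m)\ge(1-Ck^{-1/8})mk$ such that*
$$T_S\le\mathbb E_{S'\subset S,\ |S'|=t(m)}R_{S'}+(m-1)e^{-ck^{3/4}}.$$

*Proof.* Set $t(1)=k$. For $m\ge2$, set $t(m)=s-\lceil2s^{7/8}\rceil$, where $s=t(\lfloor m/2\rfloor)+t(\lceil m/2\rceil)$.

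In the tree of this recursion, a node with $m'$ leaves loses at most $3(m'k)^{7/8}$ indices, which is $3k(m'k)^{-1/8}$ per leaf. From a node to its parent, $m'$ grows by a factor of at least $3/2$. Summing the geometric series gives the bound on $t(m)$. In particular, for large $k$ we have $s\ge k$, and both summands of $s$ are at least $s/4$.

We prove the inequality by induction on $m$. It is an equality for $m=1$. For $m\ge2$, write $T_S=\mathbb E\,T_{S_1}T_{S_2}$, where $S$ is split at random into sets of sizes $\lfloor m/2\rfloor k$ and $\lceil m/2\rceil k$. Let $T_{S_j}\le M_j+\varepsilon_j$ be the induction hypothesis.

The $T_{S_j}$ and $M_j$ are positive contractions, and those for $S_1$ commute with those for $S_2$. Therefore
$$T_{S_1}T_{S_2}\le M_1M_2+\varepsilon_1+\varepsilon_2 .$$
Now $\mathbb E\,M_1M_2$ is the average of $R_{A_1}R_{A_2}$ over disjoint sets of sizes $t(\lfloor m/2\rfloor)$ and $t(\lceil m/2\rceil)$. Condition on $A_1\cup A_2$ and apply Lemma 7. ∎

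### 3.3 One subspace, and the proof of Theorem 3

Let $d,L,k,x$ be as in Theorem 3.

**Lemma 9.** *Let $d/2\le D\le d$. Let $f:U(D)\to[0,1]$ be independent of column phases, symmetric in columns $2,\dots,D$, and of mean at most $1/D$. If $V$ is the span of the first $k$ columns, then, uniformly in $f$ and $D$,*
$$\big\|\mathbb E[f\mid V]\big\|^2\le\frac{e^x+o(1)}{D^2}.$$

*Proof.* Let $u$ be the ray of the first column, and put $f_0=\mathbb E[f\mid u]$.

*The first column.* Write $f_0=\sum_{r\ge0}Y_r$ with $Y_r\in H_{(r)}$. Each $Y_r$ is a real harmonic polynomial of bidegree $(r,r)$, given by a symmetric traceless tensor $v$.

Evaluate it at a standard complex Gaussian vector $g$. Wick's formula gives $\mathbb E\,Y_r(g)^2=r!^2\|v\|^2$. For even $q$, it writes $\mathbb E\,Y_r(g)^q$ as a sum of $(rq)!$ contractions of $q$ copies of $v$. Those that contract a copy with itself vanish. The others have modulus at most $\|v\|^q$, by repeated use of Cauchy–Schwarz.

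The length of $g$ is independent of its direction, so removing it can only decrease the ratio of the $L^q$ and $L^2$ norms. On the sphere we thus have
$$\|Y_r\|_q\le\frac{((rq)!)^{1/q}}{r!}\,\|Y_r\|.$$
Hölder's inequality gives $\|Y_r\|^2=\langle f_0,Y_r\rangle\le D^{-1+1/q}\|Y_r\|_q$. Hence
$$D\,\|Y_r\|\le e^{L/q}\,\frac{((rq)!)^{1/q}}{r!}.$$

For $1\le r\le L$, take the least even $q\ge L/r$. The right side is then at most $(3eL)^r/r!$. For fixed $r$ it equals $(1+o(1))L^r/r!$, by Stirling's formula.

By Lemma 6(a), conditioning on $V$ multiplies $\|Y_r\|^2$ by at most $(1)_{(r)}/(k)_{(r)}$. This ratio decreases with $r$ and is at most $r!/k^r$. The terms with $r>L$ therefore contribute at most $(L/k)^{\lfloor L\rfloor}/D=o(D^{-2})$. For the other terms, dominated convergence gives
$$D^2\big\|\mathbb E[f_0\mid V]\big\|^2\le\sum_{r\ge0}\frac{x^r}{r!}+o(1)=e^x+o(1).\tag{2}$$

*The other columns.* It remains to show that $\mathbb E[f-f_0\mid V]$ has norm $o(1/D)$. Split this function into its part with $|\nu|\le2$ and its part with $|\nu|\ge3$. Let $\psi$ be either part.

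Let $B$ be a uniform $k$-set of indices containing 1, and let $V_B$ be the span of those columns. Define
$$\Psi=\mathbb E_B\,\psi(V_B)-\mathbb E[\psi(V)\mid u].$$
By the symmetry of $f$,
$$\|\psi\|^2=\langle f-f_0,\psi(V)\rangle=\langle f,\Psi\rangle.\tag{3}$$

For independent $B,B'$ we have
$$\|\Psi\|^2=\mathbb E\,\psi(V_B)\psi(V_{B'})-\big\|\mathbb E[\psi(V)\mid u]\big\|^2 .$$
Fix $B,B'$ and condition on the columns in $J=B\cap B'$. Lemma 6(b) gives
$$\mathbb E\,\psi(V_B)\psi(V_{B'})\le\big\|\mathbb E[\psi(V_B)\mid V_J]\big\|^2+O(k^2/D^2)\|\psi\|^2 .$$

When $|J|=1$, the first term is cancelled by the subtracted one. Also $\Pr(|J|=2)\le k^2/D$ and $\Pr(|J|\ge3)\le k^4/D^2$. By Lemma 6(a),
$$\|\Psi\|^2\le\Big(\frac{k^2}{D}\max_\nu\frac{(2)_\nu}{(k)_\nu}+O\Big(\frac{k^4}{D^2}\Big)\Big)\|\psi\|^2,\tag{4}$$
where the maximum is over the $\nu$ present in $\psi$.

For the part with $|\nu|\ge3$, the maximum is at most $(4/k)^3$. Since $\|f\|\le D^{-1/2}$, equations (3) and (4) give $\|\psi\|=O(1/(D\sqrt k))$.

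For the part with $|\nu|\le2$, the function $\Psi$ is a phase-invariant polynomial of degree at most 4 in the matrix entries and their conjugates. Such polynomials satisfy $\|\Psi\|_4\le C\|\Psi\|$. Indeed, $SU(D)$ has Ricci curvature $D/2$, so by the Bakry–Émery theorem its heat semigroup is a contraction from $L^2$ to $L^4$ at time $O(1/D)$ [12, 13]. The Laplace eigenvalues on these polynomials are $O(D)$, which gives the claim.

Since $\|f\|_{4/3}\le D^{-3/4}$, equations (3) and (4) now give $\|\psi\|=O(kD^{-5/4})$. Both parts are $o(1/D)$, and the lemma follows from (2). ∎

*Proof of Theorem 3.* Fix deterministic strategies. Let $f_j(U)$ be 1 if Alice, given the column rays of $U$, returns the $j$-th one, and 0 otherwise. Define $g_j$ in the same way for Bob. Then $\sum_jf_j=1$, and permuting the columns permutes the $f_j$.

Fix a partition $\pi$ of the indices into $k$-sets, and put $P=\prod_{B'\in\pi}R_{B'}$. Let $B\in\pi$ contain 1. Given the splitting, Alice answers in $V_B$ with probability $kPf_1$. Bob independently does so with probability $kPg_1$. Summing over the $d/k$ subspaces, they win with probability
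$$dk\,\langle Pf_1,Pg_1\rangle\le dk\,\|Pf_1\|\,\|Pg_1\|.$$

The function $R_Bf_1$ is symmetric in the columns outside $B$. Lemma 8 therefore gives
$$\|Pf_1\|^2=\langle R_Bf_1,T_{B^c}R_Bf_1\rangle\le\|R_{S'}R_Bf_1\|^2+de^{-ck^{3/4}}$$
for a set $S'\subset B^c$ with $D:=|B\cup S'|=(1-o(1))d$. As $k$ is of order $L^2$, the error term is $o(d^{-2})$.

Condition on the columns outside $B\cup S'$. The remaining columns form a Haar-random basis of a $D$-dimensional space. The $D$ functions $f_j$ with $j\in B\cup S'$ have equal conditional means, and their sum is at most 1. So $f_1$ satisfies the hypotheses of Lemma 9.

Under this conditioning, $R_{S'}R_Bf_1=\mathbb E[f_1\mid V_B]$. Hence $\|Pf_1\|^2\le(e^x+o(1))/d^2$, and the same holds for $g_1$. This proves the first inequality.

For the second, note that $e^xk=(e^x/x)L^2$. The convex function $e^x/x$ equals $2/\ln2$ at both ends of $[\ln2,2\ln2]$, and $L=n\ln 2$. ∎

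### 3.4 The Threshold Method

We now prove Theorem 4 by building a classical strategy from any quantum one. Selecting outcomes that have a large overlap with a shared random vector is familiar from local hidden variable models [14] and from rounding algorithms for unique games [15]. Here both players use a high threshold, and each gains a factor $\ln d$.

**Lemma 10.** *Let $d$ be large and $L=\ln d$. For every quantum strategy on the maximally entangled state of dimension $d$, there is a classical strategy such that, for all questions and answers,*
$$P_{\rm cl}(a,b)\ge2.092\,\frac{L^2}{d}\,P_{\rm qu}(a,b).$$

*Proof.* Refine the POVMs to rank one. Write Alice's elements as $w_a|a\rangle\langle a|$ and the transposes of Bob's as $w_b|b\rangle\langle b|$, with unit vectors $a,b$. Then $\sum_a w_a=\sum_b w_b=d$, and
$$P_{\rm qu}(a,b)=w_aw_b\,t/d,\qquad t=|\langle a|b\rangle|^2 .$$

The players share a standard complex Gaussian vector $g\in\mathbb C^d$. Put $M=L^4$ and $\tau=\ln(d/M)$. Let $I_a$ be the indicator of $|\langle a|g\rangle|^2\ge\tau$, an event of probability $M/d$.

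Alice answers $a$ with probability $w_aI_a/Z_A$, where $Z_A=\sum_{a'}w_{a'}I_{a'}$. If $Z_A=0$, she answers arbitrarily. Bob does the same with his POVM.

Let $\mathcal E$ be the event $I_a=I_b=1$. Jensen's inequality gives
$$P_{\rm cl}(a,b)\ge\frac{w_aw_b\Pr(\mathcal E)}{\mathbb E[Z_A\mid\mathcal E]\ \mathbb E[Z_B\mid\mathcal E]}.\tag{5}$$

*The numerator.* Let $\mathcal L_r$ be the Laguerre polynomials, with $\mathcal L_{-1}=0$. The Hille–Hardy formula [16] expands the joint law of $|\langle a|g\rangle|^2$ and $|\langle b|g\rangle|^2$, and gives
$$\Pr(\mathcal E)=\sum_{r\ge0}t^r\Big(\int_\tau^\infty\mathcal L_r(z)e^{-z}dz\Big)^2=\frac{M^2}{d^2}\sum_{r\ge0}t^r\big(\mathcal L_r(\tau)-\mathcal L_{r-1}(\tau)\big)^2 .$$
In particular, $\Pr(\mathcal E)\ge M^2/d^2$.

Keep the terms with $r\le3$, use $\tau\sim L$, and put $y=tL^2$. Uniformly in $t$,
$$\Pr(\mathcal E)\ge(1-o(1))\frac{M^2}{d^2}\Big(1+y+\frac{y^2}4+\frac{y^3}{36}\Big)\ge(2.093-o(1))\frac{M^2}{d^2}\,y .$$
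The last step uses $y^2\ge3.4y-2.89$ and the AM–GM inequality, which for $y>0$ give
$$\frac1y+\frac y4+\frac{y^2}{36}\ge2\sqrt{\frac{31}{90}}-\frac{2.89}{36}>1.093 .$$

*The denominator.* Let $\Pi$ be the projection on the span of $a$ and $b$. The event $\mathcal E$ depends only on $\Pi g$.

Since $\sum_{a'}w_{a'}\|\Pi a'\|^2\le2$, the outcomes with $\|\Pi a'\|^2>L^{-3}$ have total weight at most $2L^3=o(M)$.

Consider any other outcome $a'$, and suppose $\|\Pi g\|^2\le4L$. Then $|\langle a'|\Pi g\rangle|\le2/L$. The rest of $\langle a'|g\rangle$ is a Gaussian of variance at most 1, independent of $\Pi g$. So
$$\Pr(I_{a'}=1\mid\Pi g)\le e^{-(\sqrt\tau-2/L)^2}=(1+o(1))M/d .$$

Finally, $\Pr(\|\Pi g\|^2>4L\mid\mathcal E)\le(1+4L)d^{-2}$, while $Z_A\le d$ always. Thus $\mathbb E[Z_A\mid\mathcal E]\le(1+o(1))M$, and the same holds for $Z_B$. Substituting in (5) proves the lemma. ∎

*Proof of Theorem 4.* By convexity, we may assume that the state is pure. Write its Schmidt decomposition as $\psi=\sum_j\lambda_j|jj\rangle$, with $\lambda_1\ge\dots\ge\lambda_d\ge\lambda_{d+1}=0$. Let $\Omega\ge0$ be the operator whose expectation is the winning probability, so that $\sigma=\|\Omega^{1/2}\psi\|^2$.

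Following an idea of Junge and Palazuelos [17], write $\psi$ as a combination of maximally entangled vectors:
$$\psi=\sum_m(\lambda_m-\lambda_{m+1})\Phi_m,\qquad\Phi_m=\sum_{j\le m}|jj\rangle .$$

Put $\kappa=2.092$, and suppose Lemma 10 holds from dimension $m_0\ge2$ on. Apply it to the POVMs compressed to the first $m$ coordinates. For $m\ge m_0$ this gives
$$\|\Omega^{1/2}\Phi_m\|^2\le\frac{m^2\,\omega}{\kappa\ln^2m}.$$
For every $m$, answering independently with probabilities $w_a/m$ and $w_b/m$ gives $P_{\rm cl}\ge P_{\rm qu}/m$. Hence $\|\Omega^{1/2}\Phi_m\|^2\le m^2\omega$.

Set $\gamma_1=m_0$ and $\gamma_j=1/(\sqrt\kappa\ln j)$ for $j\ge2$. The two bounds show that $\|\Omega^{1/2}\Phi_m\|\le\sqrt\omega\sum_{j\le m}\gamma_j$ for all $m$. The triangle inequality, summation by parts and Cauchy–Schwarz give
$$\sigma\le\omega\Big(\sum_j\lambda_j\gamma_j\Big)^2\le\omega\sum_{j\le d}\gamma_j^2=(1+o(1))\frac{\omega\,d}{\kappa\ln^2d}.$$
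This proves the theorem, since $\kappa>2.09$ and $2.09\ln^22>1$. ∎

## 4. Results

Let $\omega_n$ be the infimum of the classical values of two-player games that can be won with certainty using $n$ qubits per player. Continuous question sets are allowed. Since $2\ln2<1.39$, Theorems 3 and 4 give, for all large $n$,
$$\boxed{\ \frac{n^2}{2^n}\ \le\ \omega_n\ \le\ 1.39\,\frac{n^2}{2^n}\ }$$

By Remark 5, the largest quantum-to-classical ratio of a *finite* game with $n$ qubits per player lies between $2^n/(1.39\,n^2)$ and $2^n/n^2$. For games, this answers the question of [7]: the factor $\ln^2d$ cannot be improved, whatever the state and the measurements.

| Game | Qubits per player | Quantum success | Classical value |
|---|---|---|---|
| Mermin [2] and Doily [3, 4] | 2 | 1 | $8/9\approx0.889$ |
| Lau [4] | 2 | 1 | $31/35\approx0.886$ |
| **Theorem 1** | 2 | 1 | $7/8=0.875$ |
| Hidden Matching [7] | $n$ | 1 | $1/2+o(1)$ |
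| Repeated Mermin game | $n$ | 1 | at least $2^{-0.085n}$ |
| Khot–Vishnoi [7] | $n$ | $\Omega(1/n^2)$ | $O(1/2^n)$ |
| **Theorem 3** | large $n$ | 1 | at most $1.39\,n^2/2^n$ |
| **Any game (Theorem 4)** | large $n$ | $\sigma$ | at least $\sigma n^2/2^n$ |

The hidden splitting game also tolerates noise. Its winning operator is positive and fixes the maximally entangled state, so it dominates the projection on that state. With $n$ independent pairs of fidelity $F$, the players therefore win with probability at least $F^n$. For every $F>1/2$, this beats the classical bound once $n$ is large.

By contrast, the critical fidelity of the point-line Pauli games tends to 1 as $n$ grows [6]. That $F>1/2$ suffices for many-copy nonlocality was already known from the Khot–Vishnoi game [18]. Here the same threshold is reached by a pseudo-telepathy game.

## 5. Conclusion

We showed that $7/8$ is the lowest classical value of a game won with certainty by Pauli measurements on two EPR pairs. For many qubits, hiding a common splitting of the two players' bases gives a pseudo-telepathy game whose classical value is within a factor $1.39$ of the best possible.

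Several questions remain. Our many-qubit game is won with probability exactly 1 only in its continuous form, and we do not know whether a finite game can do so with the same classical bound. We have not estimated how large $n$ must be, and Haar-random bases do not have short circuits, so an efficient version would be needed for hardware. Theorem 4 uses the positivity of the winning condition and does not cover Bell functionals with signed coefficients. Finally, non-Pauli measurements might go below $7/8$ on two qubits.
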